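\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
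\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}

\title{$S_3$-extensions ordered by their ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the $S_3$-extensions of an arbitrary number field by the product of their ramified primes. This proves Malle's conjecture for $S_3$ in that ordering, extending a theorem of Shankar and Thorne over $\Q$. We also allow the two types of tame ramification to be confined to Chebotarev sets of primes, and to be bounded independently. As an application, we give an asymptotic formula for the number of Galois $S_3$-extensions from which a given finitely generated group consists of norms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a number field. For a finite extension $N/k$, let $\rad(N/k)$ be the norm of the product of the finite primes of $k$ that ramify in $N$. Wood \cite{Wood} showed that abelian extensions have better statistics when ordered by an invariant of this kind, such as the conductor, than when ordered by discriminant. Using the conductor, Frei, Loughran and Newton \cite{FLN} counted abelian extensions from which prescribed elements are norms, a constraint that involves every place of $k$. We carry out both counts for the smallest non-abelian group.

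An \emph{$S_3$-extension} is a Galois extension $N/k$ with group $S_3$. We call it \emph{pure} if its quadratic subfield is $k(\mu_3)$, and \emph{impure} otherwise. Malle's conjecture, in the form given by Loughran and Santens \cite{LS}, predicts that the number of impure $S_3$-extensions with $\rad(N/k)\leq X$ is asymptotic to a constant times $X\log X$. Shankar and Thorne \cite{ST} proved this for $k=\Q$. Cubic extensions of any number field were counted by discriminant long ago \cite{DW}, but we know of no published count by ramified primes for $k\neq\Q$. With prescribed norms, the existence of $S_3$-extensions follows from work of Harpaz and Wittenberg \cite{HW}, and we know of no asymptotic formula even over $\Q$.

\subsection{Counting results}

Write $\rho$ for the residue of $\zeta_k$ at $1$, and $q=\Nm\p$ when a finite prime $\p$ is understood. Absolute values are normalised so that the product formula holds. Euler products are taken in order of increasing norm.

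\begin{theorem}\label{thm-malle}
Suppose that $k$ has $r_1$ real and $r_2$ complex places. The number of impure $S_3$-extensions $N/k$ with $\rad(N/k)\leq X$ is asymptotic to
$$
\frac{\rho^2}{2}\Big(\frac23\Big)^{r_1}\Big(\frac16\Big)^{r_2}\prod_\p\Big(1-\frac1q\Big)^2\Big(1+\frac{h_\p-1}{q}\Big)\cdot X\log X,
\qquad\text{where}\quad h_\p=\frac{1+2|2|_\p^{-1}}{|3|_\p}.
$$
\end{theorem}

Let $v$ be a place of $k$ and let $L$ be a cubic \'etale algebra over $k_v$. The \emph{mass} $m(L)$ is $1/(q\cdot\#\Aut L)$ if $v$ is finite and $L$ is ramified, and $1/\#\Aut L$ otherwise. Given a finitely generated subgroup $\cA\subseteq k^\times$, let $m_v(\cA)$ be the total mass of those $L$ for which every element of $\cA$ is a norm from the splitting field of $L$. Let $s$ and $t$ be the orders of the images of $\cA$ in $k^\times/k^{\times2}$ and $k^\times/k^{\times3}$.

\begin{theorem}\label{thm-norms}
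Consider the $S_3$-extensions $N/k$ with $\cA\subseteq N_{N/k}N^\times$ and $\rad(N/k)\leq X$. Put
$$
b=\begin{cases}\frac1s+\frac1t&\text{if $\mu_3\subseteq k$},\\[2pt] \frac1s+\frac12+\frac1{2t}&\text{otherwise}.\end{cases}
$$
\begin{enumerate}
\item The number of impure ones is asymptotic to $cX(\log X)^{b-1}$, where
$$
c=\frac{s\rho^b}{2\Gamma(b)}\prod_{v\mid\infty}m_v(\cA)\prod_\p\Big(1-\frac1q\Big)^bm_\p(\cA)>0.
$$
\item If $\mu_3\not\subseteq k$ and $\cA$ consists of norms from $k(\mu_3)$, then the number of pure ones is asymptotic to $c'X(\log X)^{1/t}$ for some $c'>0$. Otherwise there are no pure ones.
\end{enumerate}
\end{theorem}

\begin{remark}
Take $k=\Q$. The number of $S_3$-extensions from which $-1$ is a norm is asymptotic to $cX\sqrt{\log X}$. For $\cA=\langle7\rangle$, the impure and pure counts have orders $X(\log X)^{1/6}$ and $X(\log X)^{1/3}$. Thus $100\%$ of the $S_3$-extensions from which $7$ is a norm contain $\sqrt{-3}$.
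\end{remark}

For the ordering by discriminant we obtain the order of magnitude, though not an asymptotic formula.

\begin{corollary}\label{cor-disc}
The number of $S_3$-extensions $N/k$ with $\cA\subseteq N_{N/k}N^\times$ and $\Nm\disc(N/k)\leq X$ is $\asymp X^{1/3}(\log X)^{1/s-1}$ for large $X$.
\end{corollary}

\subsection{Counting with two invariants}\label{subsec-setup}

All of these results come from a count in which partial and total ramification are bounded separately. We identify $S_3$-extensions with isomorphism classes of non-Galois cubic fields $K/k$.

\begin{definition}\label{defi-frobenian}
A \emph{frobenian collection of local conditions} $\Sigma$ consists of the following data:
\begin{enumerate}
\item a finite Galois extension $E/k$ containing $\mu_3$, and nonempty conjugation-stable subsets $C_2,C_3\subseteq\Gal(E/k)$;
\item a finite set $S$ of places, containing those that divide $6\infty$ or ramify in $E$, such that the ring $\co_S$ of $S$-integers is a principal ideal domain;
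\item for each $v\in S$, a set $\Sigma_v$ of isomorphism classes of cubic \'etale $k_v$-algebras.
\end{enumerate}
Let $\cP_i$ be the set of primes outside $S$ with Frobenius in $C_i$, and let $\delta_i>0$ be its density. A cubic field $K/k$ \emph{satisfies} $\Sigma$ if $K\otimes_kk_v\in\Sigma_v$ for $v\in S$, every partially ramified prime outside $S$ is in $\cP_2$, and every totally ramified prime outside $S$ is in $\cP_3$. We call $K$ \emph{generic} if its quadratic resolvent $k(\sqrt{\disc K})$ is not contained in $E$.
\end{definition}

Let $\fd(K)$ and $\fm(K)$ be the products of the primes outside $S$ that are partially and totally ramified in $K$, respectively. Let $N_\Sigma(D,M)$ be the number of generic $K$ satisfying $\Sigma$ with $\Nm\fd(K)\leq D$ and $\Nm\fm(K)\leq M$. Put $b=\delta_2+\delta_3$ and
$$
\cM(D,M)=DM(\log D)^{\delta_2-1}(\log M)^{\delta_3-1},\qquad
\gamma=\rho^b\prod_\p\Big(1-\frac1q\Big)^b\Big(1+\frac{\one_{\p\in\cP_2}+\one_{\p\in\cP_3}}{q}\Big).
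$$
Let $B$ be the group of classes in $\co_S^\times/\co_S^{\times2}$ that are squares in $k_\p$ for all $\p\in\cP_2$. Call a tuple $(L_v)\in\prod_{v\in S}\Sigma_v$ \emph{admissible} if the Hilbert symbols satisfy $\prod_{v\in S}(u,\disc L_v)_v=1$ for every $u\in B$. Finally, set
$$
\mu(\Sigma)=\sum_{(L_v)\text{ admissible}}\ \prod_{v\in S}\frac1{\#\Aut L_v}.
$$

\begin{theorem}\label{thm-two}
Let $\Sigma$ be a frobenian collection of local conditions.
\begin{enumerate}
\item For all $D,M\geq2$, we have $N_\Sigma(D,M)\ll\cM(D,M)$.
\item As $\min(D,M)\to\infty$, with no restriction on the relative sizes of $D$ and $M$, we have
$$
N_\Sigma(D,M)=\Big(\frac{\#B\cdot\mu(\Sigma)\,\gamma}{2\,\Gamma(\delta_2)\Gamma(\delta_3)}+o(1)\Big)\cM(D,M).
$$
\end{enumerate}
\end{theorem}

Counts with one invariant for each ramification type were proposed by Gundlach \cite{Gundlach}; see \cite{Hansen} for recent progress. For $S_3$ over $\Q$, without the Chebotarev restrictions, such counts are due to Shankar and Thorne \cite{ST}. They use Shintani zeta functions when $M$ is small compared with $D$, and the Dirichlet series of Cohen, Morra and Thorne \cite{CM,CT} when $M$ is large.

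We use only the second approach, in the form of the Poisson summation formula of Alberts and O'Dorney \cite{AO}, and make it work in every range. The nonzero dual terms correspond to cubic fields $K'$ of discriminant $O(D)$, and they involve the two-dimensional character of $S_3$ at the Frobenius elements of $K'$. The absolute value of this character has mean $2/3$, whereas the corresponding function in the main term has mean $1$. We therefore need no cancellation in the dual terms, only an upper bound of the right order for a weighted count of cubic fields. This bound comes from a sieve, which also accommodates the restriction to $\cP_2$.

\subsection{Index of notation}

We fix the data of Definition~\ref{defi-frobenian}. Implied constants may depend on these data, and are not claimed to be effective.
\begin{enumerate}
\item $n$: The degree $[k:\Q]$.
\item $\langle\cP\rangle$: The set of squarefree ideals all of whose prime factors lie in $\cP$.
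\item $\chi_a$: For $a\in k^\times/k^{\times2}$, the primitive Hecke character of $k(\sqrt a)/k$. It is trivial if $a$ is a square, and it vanishes on ideals not coprime to its conductor.
\item $\fd(a)$: The product of the primes outside $S$ at which $a$ has odd valuation. Each squarefree ideal prime to $S$ arises from exactly $\#(\co_S^\times/\co_S^{\times2})=2^{\#S}$ classes $a$.
\item $\cX(C)$: The set of $\chi_a$ with $\sqrt a\notin E$ and conductor of norm at most $C$. By the previous item, $\#\cX(C)\ll C$.
\item $\sigma(\fa)$: The product $\prod_{\p\mid\fa}(1-q^{-1/2})^{-1}$.
\item $\|x\|$: The largest absolute value of a conjugate of the algebraic number $x$.
\item $\kappa$: A sufficiently large constant.
\end{enumerate}

\section{Sums over ideals}\label{sec-sums}

This section collects the analytic estimates needed for Theorem~\ref{thm-two}. Throughout, $\cP$ denotes either $\cP_2$ or $\cP_3$.

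\subsection{Multiplicative functions}

\begin{lemma}\label{lem-standard}
Let $f$ be a real multiplicative function supported on squarefree ideals, with $|f(\p)|\leq4$, and let $Y\geq2$.
\begin{enumerate}
\item If $f\geq0$, then, uniformly in $f$,
$$
\sum_{\Nm\fn\leq Y}f(\fn)\ll\frac Y{\log Y}\prod_{q\leq Y}\Big(1+\frac{f(\p)}q\Big).
$$
\item Suppose that, for almost all $\p$, the value $f(\p)$ is given by a class function of mean $\alpha$, evaluated at the Frobenius of $\p$ in a fixed finite Galois extension. Then
$$
\sum_{\Nm\fn\leq Y}f(\fn)=\Big(\frac{\rho^\alpha}{\Gamma(\alpha)}\prod_\p\Big(1-\frac1q\Big)^\alpha\Big(1+\frac{f(\p)}q\Big)+o(1)\Big)Y(\log Y)^{\alpha-1}.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the standard bound for nonnegative multiplicative functions \cite[Chapter~III.3]{Ten}, applied to $j\mapsto\sum_{\Nm\fn=j}f(\fn)$. Part (2) is the Selberg--Delange theorem for frobenian functions; see \cite[\S\S1--2]{Serre76} and \cite[Chapter~II.5]{Ten}.
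\end{proof}

For $1\leq y\leq M$ we have $\log M\ll\log(2y)\log(2M/y)$. Hence Part (1) gives, for all $M\geq2$ and $y\geq1$,
\begin{equation}\label{eqn-short}
\sum_{\substack{\fn\in\langle\cP_i\rangle\\ \Nm\fn\leq M/y}}\sigma(\fn)\ll\frac{\log 2y}{y}\cdot M(\log M)^{\delta_i-1}.
\end{equation}

\begin{lemma}\label{lem-pairs}
Let $u\in\co_S^\times/\co_S^{\times2}$. The sum of $\chi_u(\fd)$ over coprime pairs $(\fd,\fm)\in\langle\cP_2\rangle\times\langle\cP_3\rangle$ with $\Nm\fd\leq D$ and $\Nm\fm\leq M$ is $O(\cM(D,M))$ for $D,M\geq2$. As $\min(D,M)\to\infty$, it equals
$$
\Big(\one_{u\in B}\cdot\frac{\gamma}{\Gamma(\delta_2)\Gamma(\delta_3)}+o(1)\Big)\cM(D,M).
$$
\end{lemma}
\begin{proof}
The upper bound follows from \eqref{eqn-short}. Put $f=\chi_u\one_{\langle\cP_2\rangle}$ and $g=\one_{\langle\cP_3\rangle}$, and let $F$ and $G$ be their summatory functions. If $u\in B$, then $f=\one_{\langle\cP_2\rangle}$. If $u\notin B$, then $\chi_u(\p)=-1$ for some $\p\in\cP_2$. This prime is unramified in $E(\sqrt u)$, so by Chebotarev's theorem $f$ has mean less than $\delta_2$ on primes.

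Define a multiplicative function $h(\fa,\fb)$ by its local generating series
$$
\frac{1+f(\p)x+g(\p)y}{(1+f(\p)x)(1+g(\p)y)}=1-\frac{f(\p)g(\p)xy}{(1+f(\p)x)(1+g(\p)y)}.
$$
Then $\sum|h(\fa,\fb)|\Nm(\fa\fb)^{-2/3}$ converges, and our sum equals $\sum h(\fa,\fb)F(D/\Nm\fa)G(M/\Nm\fb)$. Divide by $\cM(D,M)$ and apply Lemma~\ref{lem-standard}(2) to each term. Dominated convergence is justified by \eqref{eqn-short}.
\end{proof}

\subsection{Quadratic characters}

\begin{lemma}\label{lem-characters}
Let $C\geq1$ and $Y\geq2$.
\begin{enumerate}
\item For any complex numbers $c_\fn$, we have
$$
\sum_{\chi\in\cX(C)}\Big|\sum_{\Nm\fn\leq Y}c_\fn\chi(\fn)\Big|^2\ll(Y+C^2Y^{1/2})\sum_{\Nm\fn\leq Y}|c_\fn|^2.
$$
\item For fixed $A>0$, if $\chi\in\cX(C)$ and $C\ll(\log Y)^A$, then $\sum_{\p\in\cP,\,q\leq Y}\chi(\p)\ll_AY(\log Y)^{-A}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For distinct $\chi,\chi'\in\cX(C)$, the product $\chi\chi'$ is a nontrivial character to a modulus of norm at most $C^2$. Mellin inversion and the convexity bound on the critical line give
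$$
\sum_\fn\chi(\fn)\chi'(\fn)e^{-\Nm\fn/Y}\ll CY^{1/2}.
$$
For $\chi=\chi'$ the sum is $O(Y)$. Since $\#\cX(C)\ll C$, expanding the square proves the inequality dual to (1), and hence (1).

For (2), write $\chi=\chi_a$. The extension $E(\sqrt a)/k$ has group $\Gal(E/k)\times\{\pm1\}$, fixed degree, and discriminant $O(C^{O(1)})$. Apply the effective Chebotarev theorem \cite[Theorem~1.3]{LO} to it; the main terms cancel. By Stark's reduction to quadratic fields \cite{Stark} and Siegel's theorem, an exceptional zero $\beta$ satisfies $1-\beta\gg_\varepsilon C^{-\varepsilon}$, so its contribution is negligible.
\end{proof}

Write $T_\chi(Y;\fa)$ for the sum of $\chi(\fn)$ over the $\fn\in\langle\cP\rangle$ that are coprime to $\fa$ and have norm at most $Y$.

\begin{lemma}\label{lem-average}
For $Y\geq2$ and $1\leq C\ll Y$, we have
$$
\sum_{\chi\in\cX(C)}|T_\chi(Y;\fa)|\ll\sigma(\fa)\,C^{15/16}\,Y(\log Y)^{-4}.
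$$
\end{lemma}
\begin{proof}
The fourth power of $T_\chi(Y;\fa)$ is a character sum of length $Y^4$ whose coefficients are bounded by the divisor function $\tau_4$. Lemma~\ref{lem-characters}(1) therefore gives $\sum_\chi|T_\chi(Y;\fa)|^8\ll Y^8(\log Y)^{15}$. By H\"older's inequality, our sum is $O(C^{7/8}Y(\log Y)^2)$, which suffices when $C\geq(\log Y)^{96}$.

When $C\ll(\log Y)^{96}$, it suffices to show that $T_\chi(Y;\fa)\ll\sigma(\fa)Y(\log Y)^{-10}$ for each $\chi$. Suppose first that $\fa=(1)$, and put $y=\exp(\sqrt{\log Y})$. The squarefree ideals with no prime factor of norm greater than $y$ contribute at most
$$
Y^{1-1/\log y}\prod_{q\leq y}\big(1+q^{-1+1/\log y}\big)\ll Y(\log Y)^{-10}.
$$
Order the primes by norm, breaking ties arbitrarily, and write each remaining ideal as $\fb\p$ with $\p$ its last prime factor. For fixed $\fb$, the prime $\p$ runs, up to $O(1)$ exceptions, over the elements of $\cP$ with norm in a subinterval of $(y,Y/\Nm\fb]$. As $C\ll(\log y)^{192}$, Lemma~\ref{lem-characters}(2) bounds the sum over $\p$ by $O(Y(\log Y)^{-11}/\Nm\fb)$. Summing over $\fb$ proves the claim for $\fa=(1)$.

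In general, we have
$$
T_\chi(Y;\fa)=\sum_\fe(-1)^{\Omega(\fe)}\chi(\fe)\,T_\chi(Y/\Nm\fe;(1)),
$$
where $\fe$ runs over the ideals composed of primes of $\cP$ dividing $\fa$, and $\Omega(\fe)$ counts prime factors with multiplicity. Use the previous paragraph if $\Nm\fe\leq Y^{1/2}$, and the trivial bound otherwise. In both cases the term is $O(\Nm(\fe)^{-1/2}Y(\log Y)^{-10})$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem-large-primes}
Let $C,M\geq2$. For $\chi\in\cX(C)$, let $\Pi_\chi$ be the product of $1+\chi(\p)/q$ over the $\p\in\cP_3$ with $C<q\leq M$. Uniformly in $M$, we have $\Pi_\chi\ll C^{1/10}$ for every $\chi$, and $\Pi_\chi\ll1$ for all but $O(C^{1/5})$ characters $\chi$.
\end{lemma}
\begin{proof}
Put $Y=\exp(C^{1/10})$. The primes with $q\leq C^4$ contribute a bounded factor by Mertens' theorem. So do those with $q>Y$, by Lemma~\ref{lem-characters}(2) and partial summation. Hence $\Pi_\chi\ll\exp(s_\chi)$, where $s_\chi$ is the sum of $\chi(\p)/q$ over the $\p\in\cP_3$ with $C^4<q\leq\min(M,Y)$. Trivially $s_\chi\leq\log\log Y+O(1)$, which gives the first bound.

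Split $s_\chi$ into $O(C^{1/10})$ dyadic ranges. By Lemma~\ref{lem-characters}(1), each piece has bounded $\ell^2$-norm as a function of $\chi$. Thus $\sum_\chi|s_\chi|^2\ll C^{1/5}$, and $|s_\chi|\leq1$ with $O(C^{1/5})$ exceptions.
\end{proof}

\section{A sieve for cubic fields}\label{sec-sieve}

The aim of this section is Theorem~\ref{thm-weighted}, which will control the dual terms. We begin by putting weights into the large sieve.

\begin{lemma}\label{lem-sieve}
Let $z\geq2$, and let $\mathcal Z$ be a set of primes of norm at most $z$. For $\p\in\mathcal Z$, let $W_\p:(\co_k/\p)^3\to[0,1]$ have mean $1-\omega_\p/q+O(q^{-2})$, where $0\leq\omega_\p\leq3$. If $R_1,R_2,R_3\gg z^2$, then
$$
\sum_{\substack{x\in\co_k^3\\ \|x_i\|\leq R_i}}\ \prod_{\p\in\mathcal Z}W_\p(x)\ll(R_1R_2R_3)^n\prod_{\p\in\mathcal Z}\Big(1+\frac{\omega_\p}q\Big)^{-1}.
$$
\end{lemma}
\begin{proof}
For each $\p$, place half-open intervals of lengths $1-W_\p(x)$ end to end, one for each $x\in(\co_k/\p)^3$. Let $\Omega_\p$ be the set of $x$ whose interval meets a uniformly random translate of $\Z$, the translates being independent for different $\p$. Then $x\notin\Omega_\p$ with probability $W_\p(x)$. Our sum is therefore the expected number of points of the box that avoid every $\Omega_\p$.

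We always have $\#\Omega_\p\geq\sum_x(1-W_\p(x))-1$, so $\Omega_\p$ has density at least $\omega_\p'/q$, where $\omega_\p'=\max(0,\omega_\p-\kappa/q)$. Cover the box by balls of radius $z^2$ and apply the large sieve over number fields \cite[\S12.1]{Serre97} to each. For every choice of the $\Omega_\p$, the number of surviving points is $O((R_1R_2R_3)^n/J)$, where
$$
J=\sum_{\substack{\fa\in\langle\mathcal Z\rangle\\ \Nm\fa\leq z}}\ \prod_{\p\mid\fa}\frac{\omega'_\p}q.
$$

It remains to bound $J$ below, and we may assume that $z$ is large. Weight all the $\fa\in\langle\mathcal Z\rangle$ composed of primes of norm at most $z^{1/12}$ by $\prod_{\p\mid\fa}\omega_\p'/q$. The weighted mean of $\log\Nm\fa$ is at most $\frac14\log z+O(1)$, so at least half of the weight lies on ideals of norm at most $z$. Hence
$$
J\geq\frac12\prod_{\p\in\mathcal Z,\ q\leq z^{1/12}}\Big(1+\frac{\omega'_\p}q\Big)\gg\prod_{\p\in\mathcal Z}\Big(1+\frac{\omega_\p}q\Big).\qedhere
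$$
\end{proof}

The next lemma is a crude version, over $k$, of the classical reduction theory of binary cubic forms used by Davenport.

\begin{lemma}\label{lem-forms}
There is a positive integer $e$, depending only on $k$, with the following property. Let $K/k$ be a cubic field with $D/2<\Nm\disc(K/k)\leq D$. Then there are powers of two $\lambda_1\leq\lambda_2$ with
$$
(\lambda_1\lambda_2)^{2n}\asymp D,\qquad\lambda_2\ll\lambda_1^2,
$$
and $\gg(\lambda_2/\lambda_1)^n$ forms $g=g_0x^3+g_1x^2y+g_2xy^2+g_3y^3$ over $\co_k$, such that:
\begin{enumerate}
\item $g_0\neq0$, and $\|g_i\|\ll\lambda_1^{2-i}\lambda_2^{i-1}$ for each $i$;
\item $K\cong k[x]/(g(x,1))$;
\item a prime $\p\nmid e$ is unramified in $K$ if and only if $g$ is separable modulo $\p$, and then the factorisation of $g$ modulo $\p$ gives the splitting type of $\p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The lattice $\co_K$ has rank $3n$ and covolume $\asymp D^{1/2}$. Let $1\leq\nu_1\leq\dots\leq\nu_{3n}$ be its successive minima for $\|\cdot\|$, and let $\lambda_1$ and $\lambda_2$ be $\nu_{n+1}$ and $\nu_{2n+1}$, rounded up to powers of two. There is a $k$-basis $1,\alpha,\beta$ of $K$ inside $\co_K$ with $\|\alpha\|\leq\lambda_1$ and $\|\beta\|\leq\lambda_2$. Minkowski's second theorem gives $(\lambda_1\lambda_2)^{2n}\ll D$.

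Let $\Delta\in\co_k$ be the discriminant of this basis, and let $I$ be the index of $\co_k+\co_k\alpha+\co_k\beta$ in $\co_K$. Then $\|\Delta\|\ll(\lambda_1\lambda_2)^2$, while $|N_{k/\Q}\Delta|=I^2\Nm\disc(K/k)>I^2D/2$. It follows that $I\ll1$, that $(\lambda_1\lambda_2)^{2n}\asymp D$, and that every conjugate of $\Delta$ has size $\asymp(\lambda_1\lambda_2)^2$. Let $e$ be a common multiple of the possible values of $I$.

For $\theta=x\alpha+y\beta$, define $f$ by $1\wedge\theta\wedge\theta^2=f(x,y)\cdot1\wedge\alpha\wedge\beta$, and put $g=ef$. Then $g$ has coefficients in $\co_k$, and $g_0\neq0$ because $\alpha$ generates $K$. Over each embedding of $k$, the form $f$ is the Vandermonde determinant of the three conjugates of $\theta$, divided by $\sqrt\Delta$. This gives (1), and $\|g_0\|\geq1$ then gives $\lambda_2\ll\lambda_1^2$. The form $f$ corresponds under the Delone--Faddeev correspondence \cite[\S2]{GL} to $K$ over $k$, and to the localisation of $\co_K$ at each $\p\nmid e$. This gives (2) and (3).

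Finally, the forms $g(x+ry,y)$ with $r\in\co_k$ and $\|r\|\leq\lambda_2/\lambda_1$ have the same three properties. They are distinct, since their second coefficients are $g_1+3rg_0$.
\end{proof}

Let $\cK(D)$ be the set of cubic fields $K/k$ that are unramified outside $S\cup\cP_2$ and have $\Nm\disc(K/k)\leq D$. For each $\p\notin S$, let $w_\p:S_3\to[0,2]$ be a class function with mean $\overline w_\p$. Let $w_\p(K)$ be its value at the Frobenius of $\p$ if $\p$ is unramified in $K$, and $0$ otherwise.

\begin{theorem}\label{thm-weighted}
For $D\geq2$, uniformly in the functions $w_\p$, we have
$$
\sum_{K\in\cK(D)}\ \prod_{\p\notin S,\ q\leq D}\Big(1+\frac{w_\p(K)}q\Big)\ll D(\log D)^{\delta_2-1}\prod_{\p\notin S,\ q\leq D}\Big(1+\frac{\overline w_\p}q\Big).
$$
\end{theorem}
\begin{proof}
For $2\leq D'\leq D$, the primes with $D'<q\leq D$ contribute a factor $O((\log D/\log D')^2)$. By summing over dyadic ranges, we may therefore restrict to fields with $D/2<\Nm\disc(K/k)\leq D$, and we may assume that $D$ is large.

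Write $D\cdot Q$ for the right-hand side of the theorem. In Lemma~\ref{lem-forms}, each value of $\lambda_2/\lambda_1$ arises from $O(1)$ pairs $(\lambda_1,\lambda_2)$. It thus suffices to show that the fields with a given pair contribute $O((\lambda_1/\lambda_2)^nDQ)$.

Put $z=D^{1/(12n)}$, so that $\lambda_1\gg z^2$. Fix $g_0\neq0$, and let $\mathcal Z$ be the set of $\p\notin S$ with $q\leq z$ and $\p\nmid eg_0$. For $\p\in\mathcal Z$, define
$$
W_\p(g_1,g_2,g_3)=\Big(1+\frac2q\Big)^{-1}\cdot\begin{cases}1+w_\p(g)/q&\text{if $g$ is separable modulo $\p$},\\ \one_{\p\in\cP_2}&\text{otherwise},\end{cases}
$$
where $w_\p(g)$ is the value of $w_\p$ on the factorisation type of $g$. If $g$ comes from $K\in\cK(D)$, then the summand attached to $K$ is $O\big((\log D)^2\prod_{\p\in\mathcal Z}W_\p\big)$.

Among cubic polynomials over $\co_k/\p$ with a given nonzero leading coefficient, a proportion $1/q$ are inseparable. Each separable type occurs with the same proportion as in $S_3$, up to $O(1/q)$. Hence Lemma~\ref{lem-sieve} applies with $\omega_\p=2-\overline w_\p+\one_{\p\notin\cP_2}$ and with sides of order $\lambda_1$, $\lambda_2$ and $\lambda_2^2/\lambda_1$. By Mertens' theorem for Chebotarev sets, the forms with leading coefficient $g_0$, each weighted by the summand of its field, contribute
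$$
\ll\lambda_2^{3n}\,Q\prod_{\p\mid g_0}\Big(1+\frac3q\Big).
$$

A nonzero element $x$ of an ideal $\fa$ has $\|x\|\geq(\Nm\fa)^{1/n}$, so there are $O(R^n/\Nm\fa)$ such elements with $\|x\|\leq R$. Expanding the last product as a sum over divisors of $g_0$, we see that its sum over $0<\|g_0\|\leq R$ is $O(R^n)$. Taking $R\asymp\lambda_1^2/\lambda_2$, all the forms together contribute $O((\lambda_1\lambda_2)^{2n}Q)=O(DQ)$. Each form determines its field, and each field has been counted $\gg(\lambda_2/\lambda_1)^n$ times, which proves the required bound.
\end{proof}

\section{The count with two invariants}\label{sec-two}

In this section we prove Theorem~\ref{thm-two}. We write $\cM$ for $\cM(D,M)$, with $D,M\geq2$.

\subsection{Poisson summation}

For $a\in k^\times/k^{\times2}$, let $V_a$ be $\Z/3\Z$ with Galois action through $\chi_a$. Its dual $\Hom(V_a,\mu_3)$ is $V_{-3a}$. Homomorphisms to $S_3$ with sign character $\chi_a$ correspond to cocycles with values in $V_a$, so each class in $H^1(k,V_a)$ or $H^1(k_v,V_a)$ defines a cubic \'etale algebra of discriminant $a$. If $a$ is not a square, then the cubic fields with resolvent $k(\sqrt a)$ correspond to the pairs $\pm x$ of nonzero classes in $H^1(k,V_a)$.

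Let $\varphi_v$ be functions on $H^1(k_v,V_a)$, almost all equal to the indicator function of the unramified classes. Using the local Tate pairing, put
$$
\widehat\varphi_v(y)=\frac1{\#H^0(k_v,V_a)}\sum_{x\in H^1(k_v,V_a)}\varphi_v(x)\exp(2\pi i\langle x,y\rangle).
$$
The Poisson summation formula of \cite{AO}, which is a consequence of Poitou--Tate duality and the Greenberg--Wiles formula, states that
\begin{equation}\label{eqn-poisson}
\sum_{x\in H^1(k,V_a)}\prod_v\varphi_v(x_v)=\frac{\#H^0(k,V_a)}{\#H^0(k,V_{-3a})}\sum_{y\in H^1(k,V_{-3a})}\prod_v\widehat\varphi_v(y_v).
\end{equation}
For $v\in S$, take $\varphi_v$ to be the indicator function of the classes whose algebra lies in $\Sigma_v$. Put $\Phi(a,y)=\prod_{v\in S}\widehat\varphi_v(y_v)$, which is $O(1)$.

Let $Y_a$ be the finite group of classes in $H^1(k,V_{-3a})$ that are unramified outside $S$. For $y\in Y_a$ and $\p\notin S$, define
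$$
r_y(\p)=\begin{cases}2&\text{if $\chi_{-3a}(\p)=1$ and $y_\p=0$},\\ -1&\text{if $\chi_{-3a}(\p)=1$ and $y_\p\neq0$},\\ 0&\text{otherwise},\end{cases}
$$
and extend $r_y$ multiplicatively to squarefree ideals.

\begin{lemma}\label{lem-poisson}
Let $a$ be a nonsquare with $\fd(a)\in\langle\cP_2\rangle$. The number of cubic fields $K$ with resolvent $k(\sqrt a)$ that satisfy $\Sigma$ and have $\Nm\fm(K)\leq M$ is
$$
\frac1{2\,\#H^0(k,V_{-3a})}\sum_{y\in Y_a}\Phi(a,y)\sum_{\substack{\fm\in\langle\cP_3\rangle\\ \Nm\fm\leq M}}r_y(\fm)+O(1).
$$
\end{lemma}
\begin{proof}
Ramification outside $S$ is tame, so $\fd(K)=\fd(a)$. At $\p\mid\fd(a)$, inertia acts nontrivially on $V_a$ and $V_{-3a}$, so all their local cohomology vanishes. Fix $\fm\in\langle\cP_3\rangle$. We may assume that it is coprime to $\fd(a)$, since otherwise it contributes nothing to either side.

For $\p\notin S$, let $\varphi_\p$ be the indicator function of the ramified classes if $\p\mid\fm$, and the indicator function $\one_{\mathrm{ur}}$ of the unramified classes otherwise. The transform of $\one_{\mathrm{ur}}$ is $\one_{\mathrm{ur}}$. By the local Euler characteristic formula, the transform of the constant function $1$ is $\#H^0(k_\p,V_{-3a})\one_{y_\p=0}$. Thus, for $\p\mid\fm$, the function $\widehat\varphi_\p$ is supported on unramified classes, where it equals $r_y(\p)$. Now apply \eqref{eqn-poisson} and sum over $\fm$. The class $x=0$ can occur only for $\fm=(1)$, and accounts for the error term.
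\end{proof}

\begin{lemma}\label{lem-local-mass}
For $v\in S$, we have $\widehat\varphi_v(0)=2\sum1/\#\Aut L$, where $L$ runs over the elements of $\Sigma_v$ with discriminant $a$ in $k_v^\times/k_v^{\times2}$.
\end{lemma}
\begin{proof}
Each cohomology class contains $3/\#H^0(k_v,V_a)$ cocycles, and each algebra $L$ arises from $6/\#\Aut L$ homomorphisms to $S_3$.
\end{proof}

Let $\mathcal Q$ be the set of classes $a$ with $\fd(a)\in\langle\cP_2\rangle$, $\Nm\fd(a)\leq D$ and $\sqrt a\notin E$. For $a\in\mathcal Q$ we have $\chi_{-3a}\in\cX(\kappa D)$, because $\sqrt{-3}\in E$. In particular, $H^0(k,V_{-3a})=0$. Summing Lemma~\ref{lem-poisson} over $\mathcal Q$, we obtain
\begin{equation}\label{eqn-split}
N_\Sigma(D,M)=\tfrac12T+\tfrac12T^*+O\big(D(\log D)^{\delta_2-1}\big),
\end{equation}
where $T$ collects the terms with $y=0$ and $T^*$ those with $y\neq0$.

\subsection{The terms with $y\neq0$}

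\begin{lemma}\label{lem-dual}
We have $T^*\ll\cM\cdot(\log\min(D,M))^{-\delta_3/3}$.
\end{lemma}
\begin{proof}
Put $C=\kappa D$. A nonzero $y\in Y_a$ defines a cubic field $K'$ with resolvent character $\chi=\chi_{-3a}$, and $K'$ determines $a$ and $\pm y$. Outside $S$, its discriminant is $\fd(a)$, so $K'\in\cK(C)$. For $\p\notin S$, the number $|r_y(\p)|$ is $2$, $0$ or $1$ according as the Frobenius of $\p$ in $K'$ has order $1$, $2$ or $3$, and it is $0$ if $\p$ ramifies. This class function has mean $2/3$.

For $q>C$ we use only the inequality $|r_y(\p)|\leq1+\chi(\p)$. Lemma~\ref{lem-standard}(1) then gives
$$
\sum_{\substack{\fm\in\langle\cP_3\rangle\\ \Nm\fm\leq M}}|r_y(\fm)|\ll\frac M{\log M}\cdot\Pi_\chi\prod_{\substack{\p\in\cP_3\\ C<q\leq M}}\Big(1+\frac1q\Big)\prod_{\substack{\p\in\cP_3\\ q\leq\min(C,M)}}\Big(1+\frac{|r_y(\p)|}q\Big).
$$
First sum over the $K'$ for which Lemma~\ref{lem-large-primes} gives $\Pi_\chi\ll1$. Apply Theorem~\ref{thm-weighted}, with $w_\p$ equal to the above class function when $\p\in\cP_3$ and $q\leq M$, and to zero otherwise. The result is
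$$
\ll D(\log D)^{\delta_2-1}\frac M{\log M}\prod_{\substack{\p\in\cP_3\\ C<q\leq M}}\Big(1+\frac1q\Big)\prod_{\substack{\p\in\cP_3\\ q\leq\min(C,M)}}\Big(1+\frac2{3q}\Big),
$$
which has the required size.

There remain $O(D^{1/5})$ characters $\chi$. Restriction embeds $Y_a$ into the group of characters of order dividing $3$ of $k(\sqrt{-3a})$ that are unramified outside $S$. By class field theory and the usual bound for class numbers, $\#Y_a\ll_\varepsilon D^{1/2+\varepsilon}$. By Lemma~\ref{lem-large-primes}, each $y$ contributes $O_\varepsilon(D^{1/10+\varepsilon}M(\log M)^{\delta_3-1})$. The total is $O(D^{9/10}M(\log M)^{\delta_3-1})$, which is also acceptable.
\end{proof}

\subsection{The terms with $y=0$}

\begin{lemma}\label{lem-main}
We have $T\ll\cM$. As $\min(D,M)\to\infty$, we have
$$
T=\Big(\frac{\#B\cdot\mu(\Sigma)\,\gamma}{\Gamma(\delta_2)\Gamma(\delta_3)}+o(1)\Big)\cM.
$$
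\end{lemma}
\begin{proof}
Write $\Phi(a)=\Phi(a,0)$. Since $r_0(\p)=1+\chi_{-3a}(\p)$ for $\p\nmid\fd(a)$, we have
$$
T=\sum_{a\in\mathcal Q}\Phi(a)\sum_{\fm_1,\fm_2}\chi_{-3a}(\fm_2).
$$
Here $\fm_1,\fm_2\in\langle\cP_3\rangle$ satisfy $\Nm(\fm_1\fm_2)\leq M$, and $\fm_1,\fm_2,\fd(a)$ are pairwise coprime. Let $T_1$, $T_2$ and $T_3$ be the parts with $\Nm\fm_2=1$, with $1<\Nm\fm_2\leq D$, and with $\Nm\fm_2>D$, respectively.

In $T_3$, the sum over $\fm_2$ is $T_\chi(M/\Nm\fm_1;\fm_1)-T_\chi(D;\fm_1)$, where $\chi=\chi_{-3a}$ and $\cP=\cP_3$. Group the $\fm_1$ according to $R<M/\Nm\fm_1\leq2R$, where $R=2^iD$ and $i\geq0$. Lemma~\ref{lem-average} and \eqref{eqn-short} give
$$
T_3\ll\sum_R\frac{D^{15/16}R}{(\log R)^4}\cdot\frac{\log2R}R\,M(\log M)^{\delta_3-1}\ll D^{15/16}M(\log M)^{\delta_3-1}.
$$

In $T_1$ and $T_2$, we drop the condition $\sqrt a\notin E$. This adds $O(1)$ classes $a$, so by \eqref{eqn-short} it costs $O((\log D)^2M(\log M)^{\delta_3-1})$. The function $\Phi$ is naturally defined on the group $G_S=\prod_{v\in S}k_v^\times/k_v^{\times2}$, which has order $\prod_{v\in S}4/|2|_v=4^{\#S}$. Expand it as $\sum_\psi\widehat\Phi(\psi)\psi$, over the characters $\psi$ of $G_S$.

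Fix $\psi$ and $\fm_2$, and let $\fd\in\langle\cP_2\rangle$ be coprime to $\fm_2$. Consider the sum of $\psi(a)\chi_a(\fm_2)$ over the classes $a$ with $\fd(a)=\fd$. It vanishes unless the character $a\mapsto\psi(a)\chi_a(\fm_2)$ is trivial on $\co_S^\times$, so suppose that this is the case. As $\co_S$ is a principal ideal domain, the id\`ele class group of $k$ is
$$
\Big(\prod_{v\in S}k_v^\times\times\prod_{\p\notin S}\co_\p^\times\Big)\Big/\co_S^\times.
$$
Therefore $\psi$ and the quadratic residue symbols at the primes dividing $\fm_2$ define a Hecke character $\xi$ of order at most $2$, and our sum is $2^{\#S}\xi(\fd)$. The conductor of $\xi$ outside $S$ is exactly $\fm_2$.

If $\fm_2\neq(1)$, then $\xi$ is ramified outside $S$, so $\xi\in\cX(\kappa\Nm\fm_2)$. For fixed $\psi$, distinct ideals $\fm_2$ give distinct characters $\xi$. Group the $\fm_2$ according to $R<\Nm\fm_2\leq2R$, where $R=2^i\leq D$. Lemma~\ref{lem-average} with $\cP=\cP_2$, together with \eqref{eqn-short}, gives
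$$
T_2\ll\sum_R\frac{R^{15/16}D}{(\log D)^4}\cdot\frac{\log2R}R\,M(\log M)^{\delta_3-1}\ll\frac{D}{(\log D)^4}M(\log M)^{\delta_3-1}.
$$

If $\fm_2=(1)$, then the characters $\xi$ are precisely the $\chi_u$ with $u\in\co_S^\times/\co_S^{\times2}$, and they correspond to $\psi_u=\prod_{v\in S}(u,\cdot)_v$. By Lemma~\ref{lem-pairs}, we have $T_1\ll\cM$ and
$$
T_1=\Big(2^{\#S}\sum_{u\in B}\widehat\Phi(\psi_u)\cdot\frac\gamma{\Gamma(\delta_2)\Gamma(\delta_3)}+o(1)\Big)\cM.
$$
Finally, orthogonality and Lemma~\ref{lem-local-mass} show that
$$
2^{\#S}\sum_{u\in B}\widehat\Phi(\psi_u)=\frac{\#B}{2^{\#S}}\sum_{\substack{a\in G_S\\ \psi_u(a)=1\text{ for all }u\in B}}\Phi(a)=\#B\cdot\mu(\Sigma).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
Substitute Lemmas~\ref{lem-dual} and \ref{lem-main} into \eqref{eqn-split}, whose error term is $O(\cM\cdot M^{-1}\log M)$.
\end{proof}

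\section{The count by ramified primes}\label{sec-radical}

We now pass from boxes to the region under a hyperbola, treat the finitely many non-generic resolvents, and compute the local data in our applications.

\subsection{General local conditions}

\begin{theorem}\label{thm-radical}
The number of generic cubic fields $K/k$ satisfying $\Sigma$ with $\rad(K/k)\leq X$ is
$$
\Big(\frac{\#B\cdot\gamma}{2\Gamma(b)}\sum_{(L_v)\textnormal{ admissible}}\ \prod_{v\in S}m(L_v)+o(1)\Big)X(\log X)^{b-1}.
$$
\end{theorem}
\begin{proof}
We may assume that each $\Sigma_v$ is a single algebra $L_v$. Then $\rad(K/k)=r\Nm(\fd(K)\fm(K))$, where $r$ is the product of the norms of the finite primes $v\in S$ for which $L_v$ is ramified. The factor $1/r$ is accounted for by the masses. Writing $c_0$ for the leading constant in Theorem~\ref{thm-two}(2), it therefore suffices to show that the count with $\Nm(\fd(K)\fm(K))\leq X$ is
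$$
\Big(c_0\int_0^1\tau^{\delta_2-1}(1-\tau)^{\delta_3-1}\,d\tau+o(1)\Big)X(\log X)^{b-1}.
$$

Fix small $\varepsilon,\eta>0$. By Theorem~\ref{thm-two}(1) and dyadic summation, the fields with $\Nm\fd(K)\ll X^\varepsilon$ or $\Nm\fm(K)\ll X^\varepsilon$ contribute $O((\varepsilon^{\delta_2}+\varepsilon^{\delta_3})X(\log X)^{b-1})$ for large $X$. Split the range $X^\varepsilon<\Nm\fd(K)\leq X^{1-\varepsilon}$ into intervals $(D,e^\eta D]$. The contribution of one interval lies between the values of $N_\Sigma(e^\eta D,M)-N_\Sigma(D,M)$ at $M=e^{-\eta}X/D$ and at $M=X/D$. By Theorem~\ref{thm-two}(2), both values are
$$
\big(c_0\eta+O(\eta^2)+o(1)\big)X(\log D)^{\delta_2-1}\big(\log(X/D)\big)^{\delta_3-1},
$$
uniformly in $D$. Summing gives a Riemann sum for the integral over $[\varepsilon,1-\varepsilon]$. Let $X\to\infty$, then $\eta\to0$, and then $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem-fixed}
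Suppose that $\sqrt a\in E\setminus k$, and that the mean $b_a$ of $(1+\chi_{-3a})\one_{\cP_3}$ on primes is positive. The number of cubic fields $K$ with resolvent $k(\sqrt a)$ that satisfy $\Sigma$ and have $\rad(K/k)\leq X$ is $(c_a+o(1))X(\log X)^{b_a-1}$, for some $c_a\geq0$. If $k_v\times k_v[x]/(x^2-a)$ lies in $\Sigma_v$ for every $v\in S$, then $c_a>0$.
\end{lemma}
\begin{proof}
Here $\fd(a)=(1)$. As before, we may assume that each $\Sigma_v$ is a single algebra, and count by $\Nm\fm(K)$. Lemma~\ref{lem-poisson} expresses the count as a finite sum over $y\in Y_a$, and Lemma~\ref{lem-standard}(2) applies to each term. Since $r_y(\p)\leq r_0(\p)$, the mean of $r_y\one_{\cP_3}$ is at most $b_a$. By Chebotarev's theorem, equality holds only if $r_y=r_0$ on $\cP_3$. This proves the asymptotic formula, with $c_a$ a positive multiple of the sum of $\Phi(a,y)$ over those $y$.

For the last claim, take $\Sigma_v=\{k_v\times k_v[x]/(x^2-a)\}$. Then $\varphi_v$ is the indicator function of the zero class for $v\in S$, so every $\Phi(a,y)$ is positive.
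\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-malle}]
Take $E=k(\mu_3)$, let $C_2=C_3=\Gal(E/k)$, and allow all algebras at $S$. The generic cubic fields correspond to the impure $S_3$-extensions, with the same ramified primes. We have $b=2$ and $B=1$. By Theorem~\ref{thm-radical}, it remains to compute the total mass at each place.

This is $\frac16+\frac12$ at a real place and $\frac16$ at a complex place. At a finite prime, the argument of Lemma~\ref{lem-local-mass} and the local Euler characteristic formula give
$$
\sum_L\frac1{\#\Aut L}=\frac12\sum_{a\in k_\p^\times/k_\p^{\times2}}\frac{\#H^0(k_\p,V_{-3a})}{|3|_\p}=\frac{4|2|_\p^{-1}+2}{2|3|_\p}=h_\p.
$$
The unramified algebras contribute $1$ to this sum, so the total mass is $1+(h_\p-1)/q$. Outside $S$ this is $1+2/q$, in agreement with the factor in $\gamma$.
\end{proof}

\subsection{Prescribed norms}

Let $\cA\subseteq k^\times$ be finitely generated. Put $E=k(\mu_3,\cA^{1/2},\cA^{1/3})$, and choose $S$ as in Definition~\ref{defi-frobenian} with $\cA\subseteq\co_S^\times$. For $i=2,3$, let $\cP_i$ be the set of $\p\notin S$ with $\cA\subseteq k_\p^{\times i}$; this is a condition on the Frobenius of $\p$ in $E$. For $v\in S$, let $\Sigma_v$ be the set of algebras from whose splitting field every element of $\cA$ is a norm.

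\begin{lemma}\label{lem-norm-conditions}
Let $K/k$ be a non-Galois cubic field with Galois closure $N$. Then $\cA\subseteq N_{N/k}N^\times$ if and only if $K$ satisfies $\Sigma$. Moreover, $m_\p(\cA)=1+(\one_{\p\in\cP_2}+\one_{\p\in\cP_3})/q$ for $\p\notin S$.
\end{lemma}
\begin{proof}
The Sylow subgroups of $S_3$ are cyclic, so $H^3(S_3,\Z)=0$, and the Hasse norm principle holds for $N/k$ by \cite[\S11.4]{Tate}. We need only identify the local conditions at $\p\notin S$, where $\cA$ consists of units.

Units are norms from unramified extensions, and the unramified algebras have total mass $1$. There are two partially ramified algebras, each with two automorphisms, and a unit is a norm from either splitting field exactly when it is a square.

If $q\equiv1\pmod3$, then there are three totally ramified algebras, all cyclic, and a unit is a norm exactly when it is a cube. If $q\equiv2\pmod3$, then there is one, with no nontrivial automorphism. The maximal abelian subextension of its splitting field is unramified, so every unit is a norm; and every unit is also a cube.
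\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-norms}]
By Kummer theory, $\delta_2=1/s$. Similarly, $\delta_3=1/t$ if $\mu_3\subseteq k$, and $\delta_3=\frac12+\frac1{2t}$ otherwise. By Chebotarev's theorem, $B$ is the image of $\cA$, which has order $s$. If $L\in\Sigma_v$, then $\cA$ consists of norms from $k_v(\sqrt{\disc L})$, so every tuple is admissible. Theorem~\ref{thm-radical} and Lemma~\ref{lem-norm-conditions} now give the formula in (1) for the generic fields. The constant is positive because the split algebra lies in every $\Sigma_v$.

Consider one of the finitely many resolvents $k(\sqrt a)\subseteq E$ other than $k$ and $k(\mu_3)$. Then $k(\sqrt{-3a})$ is not contained in $k(\mu_3)$, and hence not in its odd-degree extension $k(\mu_3,\cA^{1/3})$. The latter field determines $\cP_3$, so $b_a=\delta_3<b$. By Lemma~\ref{lem-fixed}, these resolvents contribute negligibly, which proves (1).

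The conditions in (2) are clearly necessary for a pure extension to exist. When they hold, Lemma~\ref{lem-fixed} applies to $a=-3$, with $b_a=2\delta_3=1+1/t$ and $c_a>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-disc}]
With $K$ and $N$ as in Lemma~\ref{lem-norm-conditions}, we have $\Nm\disc(N/k)\asymp\Nm(\fd(K))^3\Nm(\fm(K))^4$. The lower bound follows from Theorem~\ref{thm-two}(2), taking $M$ to be a large constant and $D\asymp X^{1/3}$.

By Lemma~\ref{lem-fixed}, the non-generic fields contribute $O(X^{1/4}\log X)$. By Theorem~\ref{thm-two}(1), the generic fields contribute
$$
\ll\sum_{M=2^i\ll X^{1/4}}\frac{X^{1/3}}{M^{1/3}}\Big(\log\Big(2+\frac X{M^4}\Big)\Big)^{1/s-1}\ll X^{1/3}(\log X)^{1/s-1}.\qedhere
$$
\end{proof}

\end{document}
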